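# Near-optimal splitting of ultracold clouds with time-shared optical tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-shared optical tweezer must divide its force among all the clouds that it moves. We ask how quickly it can turn one atomic cloud into $N$ equal clouds at rest, evenly spaced over a length $L$ of waveguide. For point-like clouds and instantaneous cuts, we prove that every protocol takes at least $0.589\,\tau\ln N$, where $\tau=\sqrt{L/a}$ and $a$ is the acceleration delivered by the full beam. We construct a protocol that takes $(0.609+o(1))\,\tau\ln N$. For large $N$ it is four times faster than sequential binary splitting on minimum-jerk trajectories, and within 3.3% of optimal. A simpler protocol gains a factor of two at $N=32$. We also prove that no pattern of finite-waist spots can improve on the logarithmic law for independent classical atoms.

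---

Separated atomic clouds are a resource for magnetic gradiometry [1], for parallel production of Bose-Einstein condensates [2], and for Rydberg experiments with ensembles [3]. A convenient way to make many of them is to cool one sample and then divide it. Faster division shortens the experimental cycle and leaves less time for heating and loss.

Roberts *et al.* [4] used a beam toggled by acousto-optic deflectors to split a cloud into 32 equal parts along 4 mm of waveguide. They used five binary stages with minimum-jerk trajectories. Later systems pulled one trap directly into several [5], or filled up to 74 traps by following an expanding cloud, which left the ensembles unequal and still moving [6]. On the theoretical side, time-optimal transport has been studied for a single trap [7–9], and the deformation of one well into two or more has been accelerated by inverse engineering and optimal control [10–12]. Bounds for rearranging single-atom arrays count moves or transport time [13,14]. To our knowledge, none of this work determines how fast a cloud can be distributed over many sites when all traps draw on the same laser power.

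In this Letter, we determine that time to within 3.3% for large arrays. The gain over binary splitting has two sources. A cloud that is braking can shed daughter clouds at every speed it passes through, so that one impulse serves many trajectories. In addition, different parts of the array can take turns with the beam, each receiving its full force while the others coast. The work is theoretical throughout.

We consider motion along a waveguide whose axial curvature is negligible. A spot centered at $\zeta$ produces the potential $-U_0e^{-2(z-\zeta)^2/w^2}$. It accelerates atoms of mass $m$ by at most

$$a=\frac{2U_0}{\sqrt e\,mw},$$

a value reached half a waist from its center, where it adds no curvature. A small cloud that receives a fraction $u$ of the dwell time can therefore be given any mean acceleration up to $ua$, *whatever its atom number*. This is the compensating-force method of transport [15], with the force supplied by the tweezer itself. The same accounting applies to the power fractions of a multi-tone drive.

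Divide $[-L/2,L/2]$ into $N$ cells of length $d=L/N$, with a site $s_i$ at the center of each. A *protocol* of duration $T$ consists of $N$ trajectories $z_i(t)$ with Lipschitz velocities, each carrying $1/N$ of the atoms. They start from rest at the origin and end at rest at $s_i$. Trajectories that coincide form one *cloud*. At almost every time they then share an acceleration $a_c$, and we require

$$\sum_{\text{clouds }c}\left(\frac{|a_c|}{a}+\eta\right)\le 1. \tag{1}$$

Here $\eta$ is the share needed to hold one cloud together. We assume $0\le\eta\le1/(2N)$, so that half of the beam suffices to hold the finished array. The model treats clouds as points, and allows a cloud to be cut instantly in any ratio. We return to these idealizations below.

As a first example, we set $\eta=0$ and move separate clouds from rest to rest over distances that sum to $D$. In a time $t_m$, each displacement is $\int_0^{t_m}(t_m/2-t)\,a_c\,dt$, so Eq. (1) gives $D\le at_m^2/4$. A common bang-bang profile attains this bound and takes

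$$t_m=2\sqrt{D/a}. \tag{2}$$

We call this an *elementary move*. Each stage of binary splitting has $D=L/2$. Minimum-jerk motion has a summed peak acceleration $(10/\sqrt3)D/t_m^2$. The sequence of Ref. [4], run as fast as Eq. (1) permits, therefore takes

$$T_{\rm bin}=(5/\sqrt3)^{1/2}\,\tau\log_2N=2.451\,\tau\ln N,\qquad \tau=\sqrt{L/a}. \tag{3}$$

Sharing the launch already helps. For even $N$, the distances to the sites on one side have maximum $X=(L-d)/2$ and sum $S=NL/8$. Put $T^2=4(X+S)/a$, $t_1=4X/(aT)$ and $t_2=4S/(aT)$, so that $t_1+t_2=T$. On each side, one carrier cloud accelerates at $a/2$ for a time $t_1$ and reaches the speed $V=2X/T$. A daughter released at speed $v\le V$ coasts until $t_1$ and then brakes uniformly during $t_2$. It covers

$$v(t_1+t_2/2)-v^2/a\ \ge\ vT/2 .$$

By continuity, a site at distance $x$ is reached with some $v\le2x/T$. Braking all daughters on one side then needs at most $2S/(Tt_2)=a/2$. This *fan* obeys Eq. (1) and takes

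$$T_{\rm fan}=\tau\sqrt{N/2+2-2/N}. \tag{4}$$

For $N=32$ this is $4.24\,\tau$, against $T_{\rm bin}=8.50\,\tau$. For large arrays, fans must be nested, and this leads to our main result.

**Theorem 1.** *Let $p=1.19968\ldots$ be the positive root of $p=\coth p$, and let $H=4\ln2-\frac34\ln3$.*

*(a) There is a protocol, in which clouds never pass each other, with*

$$T\le\tau\left[C_+\ln N+O\!\left((\ln N)^{3/4}\right)\right],\qquad C_+=\frac{\sqrt{45/32}}{H}=0.60855\ldots$$

*(b) For every $N$, every protocol satisfies*

$$T\ge C_-\,\tau\ln N,\qquad C_-=\frac1{\sqrt2\,p}=0.58941\ldots$$

*Proof of (a).* Take $N$ large, write $\Lambda=\ln N$, and set

$$G=\lceil\Lambda^{1/2}\rceil,\qquad K=\left\lceil\frac{\Lambda+\Lambda^{3/4}}{H}\right\rceil,\qquad \ell_0=\frac{\Lambda^2}{N},\qquad \theta^2=\frac{45/32}{1-1/(2G)} .$$

We reserve a share $(K+1)/\Lambda^2$ of the beam for holding. We choose units in which $L=1$ and the remaining acceleration budget is 1. The unit of time is then $\tau[1+O(1/\Lambda)]$.

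A *parcel* is an oriented interval of length $\ell$. Its *hub* lies $\ell/4$ from its rear end, and its cloud carries the atoms destined for the sites in the interval. Repeated halving toward the hub, on both sides, divides a parcel into children of length $\ell'=q\ell$. These have

$$q=\tfrac38,\tfrac3{16},\tfrac3{32},\ldots\ \text{ in front }(\epsilon=+1),\qquad q=\tfrac18,\tfrac1{16},\tfrac1{32},\ldots\ \text{ behind }(\epsilon=-1).$$

Each child is oriented away from the parent hub. Its rear end is at a distance $\ell'$ from that hub, so its own hub is at a distance $5\ell'/4$. Children shorter than $\ell_0$ are not launched. Together with the hub they form a *remainder*, which is an interval shorter than $4\ell_0$. Generation 0 consists of $G$ equal parcels that cover the array. Each of them, with its descendants, forms a *group*.

The basic maneuver is as follows. Place the origin at the hub, with the parcel oriented toward positive $z$. The cloud arrives with speed $\sigma\ell$, where $\theta/3\le\sigma\le8\theta/9$. From $t=-\sigma/G$ onward it follows the parabola

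$$z=-G\ell\,t^2/2, \tag{5}$$

so that it brakes, turns at the hub at $t=0$, and moves backward. The remainder is released at rest at $t=0$. A child is released when the velocity equals $\epsilon\sigma'\ell'$, and coasts along the tangent line

$$z=\epsilon\sigma'\ell't+\frac{q\,\sigma'^2\ell'}{2G}.$$

We want it to join its own parabola, $z=\epsilon\ell'[\,5/4-G(t-\theta)^2/2\,]$, which turns at its hub one period $\theta$ later. The tangent to that parabola with the same velocity is

$$z=\epsilon\ell'\left[\frac54+\sigma'(t-\theta)+\frac{\sigma'^2}{2G}\right].$$

The two lines agree when

$$\sigma'\theta=\frac54+\frac{(1-\epsilon q)\,\sigma'^2}{2G}. \tag{6}$$

Note that $0<1-\epsilon q\le9/8$. At $\sigma'=5/(4\theta)$, the left side of Eq. (6) is the smaller one. At $\sigma'=8\theta/9$, the left side minus the right side is at least

$$\frac{8\theta^2}{9}\left(1-\frac1{2G}\right)-\frac54=0 .$$

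Hence there is a root with $5/(4\theta)\le\sigma'\le8\theta/9$. Since $\theta^2<15/4$, it exceeds $\theta/3$, and the child can repeat the maneuver.

The release occurs at $t=-\epsilon q\sigma'/G$, which lies in $[-\theta/(3G),\,\theta/(9G)]$. It therefore comes after the parent has joined Eq. (5). The entire maneuver fits in the *slot* $[-8\theta/(9G),\,\theta/(9G)]$, whose length is $\theta/G$.

We offset the turning times of successive groups by $\theta/G$, so that the slots do not overlap. In any slot only one group accelerates. Its active parcels are disjoint and have total length at most $1/G$, so their accelerations $G\ell$ sum to at most 1. Each generation contains at most $1/\ell_0$ launched parcels, and each of these leaves at most one remainder. Through generation $K$ there are thus at most $2(K+1)/\ell_0$ clouds, and the reserved share suffices to hold them. This verifies Eq. (1).

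To start the process, one elementary move places the $G$ initial clouds at rest a distance $[4\theta/(9G)]^2$ behind their hubs. This takes a time $O(\sqrt G)$. In its first slot each cloud accelerates at the rate $G\ell=1$ for a time $4\theta/(9G)$, which puts it on Eq. (5) with $\sigma=4\theta/9$. To end the process, the clouds of generation $K$ brake to rest at their hubs without releasing anything. All these maneuvers together take at most $(K+2)\theta$.

Every cloud is now at rest in an interval that contains its sites, and these intervals are disjoint. Let $P$ be the total length of those longer than $4\ell_0$. Choose a point of the array uniformly at random, and follow it through the subdivision without the cutoff $\ell_0$. The successive ratios $q_1,q_2,\ldots$ are independent, and each child is selected with probability equal to its $q$. The variables $-\ln q_k$ have finite variance, and their mean is

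$$\sum_{j\ge1}2^{-j}\left[\tfrac34\ln\tfrac43+\tfrac14\ln4+j\ln2\right]=H .$$

A point counted in $P$ must satisfy $-\sum_{k\le K}\ln q_k<\Lambda\le KH-\Lambda^{3/4}$. Chebyshev's inequality gives $P=O(K/\Lambda^{3/2})=O(\Lambda^{-1/2})$.

We finish with elementary moves, for which at least half of the beam is always available. In each round we bisect every interval longer than $4\ell_0$ and move the two daughter clouds to the midpoints of the halves. A round has $D\le2P$, and at most $\log_2N$ rounds are needed. By Eq. (2) they take $O(\Lambda\sqrt P)=O(\Lambda^{3/4})$. A further $O(\ln\Lambda)$ rounds, each of duration $O(1)$, reduce all lengths to at most $1/N$. A last move, with $D\le1$, puts every trajectory on its site. Since $K\theta=C_+\Lambda+O(\Lambda^{3/4})$, the total time is as stated.

It remains to check that clouds do not pass each other. Elementary moves between ordered configurations preserve order. Two tangents to Eq. (5) cross between their contact times, so released clouds are ordered by velocity. This is also the order of their intervals, because the lengths of neighboring children on one side differ by a factor of two, while the roots $\sigma'$ differ by a smaller factor. At the start of its next slot, a child is within $(8\theta/9)^2\ell'/(2G)<\ell'/4$ of its hub. From then on, it and its descendants stay inside its parcel. ∎

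To prove the lower bound, we assign to each destination a function that measures how far its trajectory still has to go. Coasting lowers this function only at a bounded rate. A push can lower it for many destinations at once, but the total gain turns out to be independent of the cloud's speed. The method follows the dual bounds used for directed Steiner trees [16], with a function designed for the present dynamics.

*Proof of (b).* Fix a time $t_*>0$. For a point $y$ in cell $i$, let $\xi=y-z_i(t)$ and $v=t_*\dot z_i(t)$. Define

$$\Phi(\xi,v)=\begin{cases}\ln|v|+\dfrac{\xi}{v}-1+\tfrac12\ln(p^2-1), & |\xi-v|<p|v|,\\[6pt] \ln|\xi|, & \text{otherwise.}\end{cases}\tag{7}$$

The equation $p=\coth p$ is equivalent to $2p=\ln[(p+1)/(p-1)]$. This makes the two expressions agree on both boundary lines, $\xi/v=1\pm p$. Thus $\Phi$ is locally Lipschitz away from $(0,0)$.

A path reaches $(0,0)$ only if $y$ is a critical value of the $C^1$ function $z_i$. Such $y$ form a null set by Sard's theorem. For all other $y$, $\Phi$ is absolutely continuous in time.

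We have $\dot\xi=-v/t_*$ and $\dot v=t_*\ddot z_i$. Inside the wedge $|\xi-v|<p|v|$,

$$-\dot\Phi=\frac1{t_*}+t_*\,\ddot z_i\,\frac{\xi-v}{v^2}.$$

Outside it, $-\dot\Phi=v/(t_*\xi)\le1/t_*$, because there $v/\xi$ is either nonpositive or at most $1/(1+p)$. At almost every time spent on a boundary line, the path is tangent to that line and the two formulas agree.

Now fix a time and integrate over $y$. All trajectories in one cloud share $z$, $v$ and $a_c$, and their cells are disjoint. The acceleration term is positive on only one half of the wedge. The contribution of the whole cloud is therefore at most

$$t_*|a_c|\int_0^{p|v|}\frac{s\,ds}{v^2}=\frac{p^2}{2}\,t_*|a_c| ,$$

and it is zero if $v=0$. Summing over clouds with Eq. (1) and integrating over time gives

$$\int\big[\Phi|_{t=0}-\Phi|_{t=T}\big]\,dy\ \le\ T\left(\frac L{t_*}+\frac{p^2at_*}{2}\right). \tag{8}$$

At both ends of the protocol $v=0$, so $\Phi=\ln|\xi|$. The left side of Eq. (8) equals

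$$\int_{-L/2}^{L/2}\ln|y|\,dy-N\int_{-d/2}^{d/2}\ln|\xi|\,d\xi=L\ln N .$$

Choosing $t_*=\sqrt2\,\tau/p$ yields $L\ln N\le Tp\sqrt{2La}$, which is the claim. ∎

This argument uses only the time integral of Eq. (1). It therefore also covers beams whose power is modulated at a fixed mean. It allows clouds to cross, merge and reverse direction freely.

A spot of finite waist has one ability that Eq. (1) omits: it can push several clouds at once while they pass through each other. One might also paint extended potentials, or let the atoms fly out under their own initial velocities. We next show that none of these possibilities removes the logarithm. The proof adapts the maximal-function method of Crippa and De Lellis [17] by resolving the force on many time scales.

**Theorem 2.** *Let independent classical atoms move in any time-dependent sum of Gaussian spots of waist $w\le d$, whose total power never exceeds that of the full beam. Suppose that $N$ atoms start in an interval of length $L/4$, with arbitrary velocities. Suppose that at time $T$ each cell contains one of them, with speed at most $2d/\tau$. Then, for all large $N$, $T\ge c\,\tau\ln N$ with an absolute constant $c>0$.*

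The speed condition holds for any atom bound in an isolated trap of depth $U_0/N$, since its squared speed is at most $\sqrt e\,aw/N<4d^2/\tau^2$.

*Proof.* Extend the cells to the whole line, and let $\nu_t(j)$ be the supremum of the magnitude of the acceleration in cell $j$. The force of a full spot has two unimodal lobes, each of height $a$ and area $\sqrt e\,aw/2$. For a unimodal function, the sum of the cell suprema is at most twice its height plus its area divided by $d$. By linearity, every allowed pattern therefore has $\sum_j\nu_t(j)\le4a+\sqrt e\,aw/d\le6a$.

Choose units with $d=1$ and $6a=N$, so that $\tau=\sqrt6$, and reverse time. The atoms now start in distinct cells, with speeds below 1. We may assume $T\le\ln N$. At least $N/3$ atoms travel farther than $N/8-1$, and for large $N$ each of them reaches the speed $\sqrt N$. We consider only these atoms.

For one such atom, $I(t)=1+\int_0^t|\ddot z|\,dt'$ bounds the speed. Let $t_k$ be the first time at which $I=2^k$, for $0\le k\le M=\lfloor\frac12\log_2N\rfloor$. Put

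$$\Delta_k=t_k-t_{k-1},\qquad R_k=1+\sum_{l=1}^k2^l\Delta_l,\qquad h_k=2^{-k}R_k .$$

Then $h_0=1$ and

$$h_k=\tfrac12h_{k-1}+\Delta_k,\qquad\text{so that}\qquad\sum_{k=1}^Mh_k\le1+2T. \tag{9}$$

Call each $k\ge1$ an *event*. During that event the atom accumulates an impulse $2^{k-1}$ in a time $\Delta_k\le h_k$. It does so within a window $W$ of at most $3R_k$ consecutive cells, which includes its starting cell. By Eq. (9), each atom has at most $20(1+2T)$ events with $h_k>1/20$.

Sort the other events into classes $h/2<h_k\le h$, with $h=2^{-n}/20$ and $n=0,1,\ldots$ For one class, divide $[0,T]$ into at most $T/h+1$ intervals of length $h$. Consider the events whose $t_k$ lies in one of these intervals. Let $\mu(j)$ be the integral of $\nu_t(j)$ over that interval and the preceding one. Then $\sum_j\mu(j)\le2hN$, while each event satisfies

$$\sum_{j\in W}\mu(j)\ge2^{k-1}\ge\frac{|W|}{6h}.$$

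A finite family of intervals has a subfamily with the same union that covers each point at most twice. The windows therefore cover at most $2\cdot6h\cdot2hN=24h^2N$ cells, and this also bounds the number of atoms involved.

Suppose that one atom has $r$ of these events, $k_1<\dots<k_r$. Summing the recursion in Eq. (9) over $k_1<k\le k_r$ gives $\sum h_k\le h_{k_1}+2h\le3h$. Hence $r\le6$.

The class thus contains at most $144N(hT+h^2)$ events, and all classes together contain at most $N(14.4\,T+0.48)$. Dividing by the number of atoms and adding the long events gives $M\le84\,T+22$, which proves the theorem. ∎

The table compares the protocols under the same budget, with $\eta=0$. A synchronous $b$-way stage made of one elementary move has $D=bL/4$ for even $b$, and $D=(b-1/b)L/4$ for odd $b$. By Eq. (2), its time per unit of $\ln N$ is smallest at $b=7$. For $N=32$ the best such sequence is $4\times8$.

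| Protocol | $T/\tau$ for large $N$ | $T/\tau$ for $N=32$ |
|---|---|---|
| Binary stages, minimum jerk [4] | $2.451\ln N$ | 8.50 |
| Binary stages, bang-bang | $2.040\ln N$ | 7.07 |
| Direct splitting as in [5], made bang-bang | $\sqrt N$ | 5.66 |
| Best sequence of $b$-way elementary moves | $1.346\ln N$ | 4.83 |
| This work: Theorem 1(a), Eq. (4) | $0.609\ln N$ | 4.24 |
| Lower bound: Theorem 1(b) | $0.589\ln N$ | 2.04 |

Optimizing each move and the branching ratio thus still leaves a factor of 2.2 in the large-array limit. A free launch by expansion, as in Ref. [6], does not close this gap. Each separate cloud must then shed a speed of at least $|s_i|/T$, so stopping the array requires $T\ge\frac12\tau\sqrt N$ for even $N$. Relative to Eq. (3), Theorem 1(a) gains a factor of 4.03 in time. Asymptotically, this amounts to a sixteenfold reduction of the force budget at equal duration.

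The closest mathematical precedents are branched transport [18], where shared routes are cheaper than separate ones, and shallow-light Steiner trees joining a root to collinear points [19]. Those problems charge for the length of a network. Here coasting is free, changes of velocity are charged, and all deliveries must end at rest.

Several limitations should be kept in view. Theorem 1 concerns center-of-mass motion with ideal cuts, and makes no claim about heating or phase coherence. A real cut with beam share $u$ takes a time of order $\sqrt{w/(ua)}$. In the nested maneuvers, a parcel of physical length $\ell\ge d\ln^2N$ has the share $G\ell/L$, so a cut occupies a fraction of order $\sqrt{Gw/\ell}$ of its slot. This fraction vanishes at large $N$, which suggests that the leading term survives, but this is an estimate and not a proof. For the array of Ref. [4], where $d\approx3w$, cut times would have to be added to every entry of the table. The factor of four is asymptotic, and at $N=32$ we have proved a factor of two. The constant in Theorem 2 is far smaller than $C_-$. Neither lower bound applies if additional fields, such as a switched magnetic lens, act on all clouds at once.

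In conclusion, the shortest time in which a shared tweezer beam can divide a point-like cloud into $N$ stationary, equidistant clouds lies between $0.589\,\tau\ln N$ and $(0.609+o(1))\,\tau\ln N$. The upper value is reached by releasing daughters during braking and letting groups of clouds take turns with the beam. This needs only the independent control of spot positions and dwell times that frequency-toggled deflectors provide. Finding the exact constant, and combining the protocol with optimized cuts [10–12], remain open problems.

---

[1] A. A. Wood, L. M. Bennie, A. Duong, M. Jasperse, L. D. Turner, and R. P. Anderson, Phys. Rev. A **92**, 053604 (2015).

[2] A. B. Deb, T. McKellar, and N. Kjærgaard, Phys. Rev. A **90**, 051401(R) (2014).

[3] Y. Wang, S. Shevate, T. M. Wintermantel, M. Morgado, G. Lochead, and S. Whitlock, "Preparation of hundreds of microscopic atomic ensembles in optical tweezer arrays," npj Quantum Inf. **6** (2020).

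[4] K. O. Roberts, T. McKellar, J. Fekete, A. Rakonjac, A. B. Deb, and N. Kjærgaard, Opt. Lett. **39**, 2012 (2014); arXiv:1312.5784.

[5] C. S. Chisholm, R. Thomas, A. B. Deb, and N. Kjærgaard, "A three-dimensional steerable optical tweezer system for ultracold atoms," arXiv:1805.10574.

[6] K. Gosar *et al.*, "Preparation of ultra-cold atomic-ensemble arrays using time-multiplexed optical tweezers," arXiv:2203.11617.

[7] X. Chen, E. Torrontegui, D. Stefanatos, J.-S. Li, and J. G. Muga, "Optimal trajectories for efficient atomic transport without final excitation," arXiv:1108.1703.

[8] M. R. Lam *et al.*, "Demonstration of quantum brachistochrones between distant states of an atom," arXiv:2009.02231.

[9] W.-H. Wang, J.-G. Hu, G.-M. Huang, G.-X. Li, and C. Sheng, "Fast and high-fidelity motional-state-preserving transport in optical tweezers," arXiv:2610.25020.

[10] E. Torrontegui, S. Martínez-Garaot, M. Modugno, X. Chen, and J. G. Muga, "Engineering fast and stable splitting of matter waves," arXiv:1207.3184.

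[11] S. Martínez-Garaot, M. Palmero, J. G. Muga, and D. Guéry-Odelin, "Fast driving between arbitrary states of a quantum particle by trap deformation," arXiv:1609.01887.

[12] "Fast coherent splitting of Bose-Einstein condensates," arXiv:2507.06799.

[13] N. Constantinides *et al.*, "Optimal routing protocols for reconfigurable atom arrays," arXiv:2411.05061.

[14] K. Aoyama, T. Tomita, and F. Ino, "Square-root time atom reconfiguration plan for lattice-shaped mobile tweezers," arXiv:2604.05317.

[15] E. Torrontegui *et al.*, "Fast atomic transport without vibrational heating," arXiv:1010.3271.

[16] R. T. Wong, Math. Program. **28**, 271 (1984).

[17] G. Crippa and C. De Lellis, J. Reine Angew. Math. **616**, 15 (2008).

[18] E. N. Gilbert, Bell Syst. Tech. J. **46**, 2209 (1967); L. Brasco, G. Buttazzo, and F. Santambrogio, "A Benamou-Brenier approach to branched transport," arXiv:1004.3358.

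[19] S. Solomon, "Euclidean Steiner shallow-light trees," J. Comput. Geom. **6**, 113 (2015).
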